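\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\title[Minsky's question]{Null-homotopic simple loops on Heegaard surfaces and Minsky's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K30; Secondary 57K20, 57M07}

\begin{abstract}
Minsky asked when every simple loop on a Heegaard surface which is null-homotopic in the $3$-manifold is the image of a meridian under the group generated by the homotopically trivial homeomorphisms of the two handlebodies. For orientation-preserving homeomorphisms, we answer this for all but finitely many Heegaard splittings of closed orientable irreducible $3$-manifolds. The property fails for every splitting of every such manifold except $S^3$, $\RP^3$ and the quaternionic space, and it holds for these three in large genus. When orientation-reversing homeomorphisms are allowed, it holds for all sufficiently stabilised splittings of an irreducible manifold exactly when the fundamental group is finite, and it fails for every splitting of Hempel distance one.
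\end{abstract}
\maketitle

Let $M=H_1\cup_S H_2$ be a Heegaard splitting of genus $g\ge2$ of a closed connected orientable $3$-manifold. Put $\pi=\pi_1(M)$, and let $f:\pi_1(S)\to\pi$ be induced by the inclusion. We write $Z$ for the set of isotopy classes of essential simple closed curves on $S$ which are null-homotopic in $M$, and $\Delta\subset Z$ for the set of meridians of $H_1$ and of $H_2$.

Three subgroups of the extended mapping class group $\mcg(S)$ produce further elements of $Z$ from $\Delta$. Let $G_j$ consist of the classes which extend to homeomorphisms of $H_j$ homotopic to the identity. Its orientation-preserving subgroup $\T_j$ is the \emph{twist group}, generated by the Dehn twists about meridians of $H_j$ \cite{Luft}. The group $G_j$ also contains a reflection $r_j$, obtained by writing $H_j=P\times[-1,1]$ with $P$ planar and reversing the second factor. Set
\[
\T=\langle\T_1,\T_2\rangle,\qquad G=\langle G_1,G_2\rangle,
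\]
and let $\Gamma$ be the group of all mapping classes preserving $f$ up to conjugation. Then
\[
\T\Delta\subset G\Delta\subset\Gamma\Delta\subset Z .
\]

\begin{question}[Minsky {\cite[Question 5.4]{Gordon}}]
When is $Z$ the orbit of $\Delta$ under the group generated by the homotopically trivial mapping classes of $H_1$ and $H_2$?
\end{question}

The question has two readings. Minsky's discussion of genus one places the group in $\mathrm{SL}(2,\Z)$, which corresponds to asking whether $Z=\T\Delta$. Later authors allow reflections and ask whether $Z=G\Delta$. Lee and Sakuma \cite{LS} proved the analogue of the second equality for $2$-bridge spheres. Ohshika and Sakuma \cite{OS}, partly with Bowditch, obtained a free product decomposition for splittings of large Hempel distance. Assuming bounded combinatorics as well, they found an open set of projective laminations disjoint from $Z$. Koda and Sakuma \cite{KS} treated $S^3$ and the minimal genus splittings of $\#^k(S^2\times S^1)$, and asked when the weaker equality $Z=\Gamma\Delta$ holds. (Their homotopy motion group is contained in $\Gamma$, and equals it when $M$ is irreducible.)

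We shall prove the following, where $Q_8$ is the quaternion group.
\begin{enumerate}
\item If $M$ is irreducible and is not $S^3$, $\RP^3$ or $S^3/Q_8$, then $Z\ne\T\Delta$ for \emph{every} Heegaard splitting of $M$ (Theorem \ref{twist}). For these three manifolds, $Z=\T\Delta$ in all sufficiently large genera (Theorem \ref{finite}). This answers the first form of the question for all but finitely many splittings of irreducible manifolds.
\item If $M$ is irreducible, then $Z=G\Delta$ holds for all sufficiently stabilised splittings if and only if $\pi$ is finite. The same is true of $Z=\Gamma\Delta$. For each non-Haken $M$, this decides both equalities for all but finitely many splittings (Corollary \ref{stable}).
\item We have $Z\ne\Gamma\Delta$ for every splitting of Hempel distance one and for some strongly irreducible splittings. We have $Z\ne G\Delta$ for every splitting of most connected sums (Theorem \ref{surface} and Example \ref{two}).
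\end{enumerate}
The second form of the question is not settled in full. We do not decide it for general strongly irreducible splittings, including those of large distance, or for their first few stabilisations. Our genus bound in the positive results is not effective.

The proofs study all the handlebodies over which $f$ extends, by means of a degree in $H_3(\pi)$. The closest precedent is the degree of a homotopy motion, with which Koda and Sakuma \cite{KS} showed that $G\ne\Gamma$ for open book splittings of manifolds with an aspherical summand. What makes a degree useful for Minsky's question is that, for a suitable curve, it depends only on the curve and not on the handlebody in which the curve bounds. For the positive results we adapt the pigeonhole argument of Dunfield and Thurston \cite{DT}, Putman's method for proving connectivity \cite{Putman}, and bordism arguments in the spirit of Livingston \cite{Liv} and Cochran--Gerges--Orr \cite{CGO}. We use the geometrisation theorem freely, and refer to \cite{FM} for standard facts on mapping class groups.

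\section{Fillings and their degrees}

Let $B=K(\pi,1)$, orient $M$, and orient $S$ as $\partial H_1$. Let $\mu\in H_3(\pi)$ be the image of the fundamental class of $M$. If $M$ is irreducible, then $H_3(\pi)$ is cyclic of order $|\pi|\le\infty$ and is generated by $\mu$.

A \emph{filling} is a handlebody $V$ with $\partial V=S$ all of whose meridians lie in $Z$. Two fillings are identified when the identity of $S$ extends to a homeomorphism between them. We orient every filling so that its oriented boundary is $S$. The map $S\to B$ extends over $V$, uniquely up to homotopy relative to $S$, because $B$ is aspherical and $\pi_1(S)\to\pi_1(V)$ is onto.

For fillings $V$ and $V'$, let $\theta(V,V')\in H_3(\pi)$ be the image of the fundamental class of $V\cup_S(-V')$. The \emph{degree} of $V$ is $\theta(V)=\theta(H_1,V)$. Thus
\[
\theta(V,V')=\theta(V')-\theta(V),\qquad\theta(H_1)=0,\qquad\theta(H_2)=\mu .
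\]
The group $\Gamma$ acts on fillings. An element $\gamma\in\Gamma$ extends to a homeomorphism from $V\cup V'$ to $\gamma V\cup\gamma V'$, which commutes up to homotopy with the maps to $B$. Therefore
\begin{equation}\label{equiv}
\theta(\gamma V,\gamma V')=\varepsilon(\gamma)\,\theta(V,V'),
\end{equation}
where $\varepsilon(\gamma)=\pm1$ according as $\gamma$ preserves or reverses the orientation of $S$.

\begin{lemma}\label{degrees}
\begin{enumerate}
\item The action of $\T$ preserves degrees.
\item The degrees of the fillings in $GH_1\cup GH_2$ are exactly the multiples of $\mu$.
\item Every element of $H_3(\pi)$ is the degree of a filling.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G_j$ fixes $H_j$, equation \eqref{equiv} shows that $\T_j$ preserves degrees, that $r_1$ acts on them by $x\mapsto-x$, and that $r_2$ acts by $x\mapsto2\mu-x$. This proves (1) and (2), also in genus one.

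By Haken's lemma, $S$ is a connected sum of Heegaard surfaces of the prime summands $M_i$ of $M$. We have $H_3(\pi)=\bigoplus_iH_3(\pi_1(M_i))$, and the $i$-th term is generated by the class of $M_i$. Degrees add under boundary connected sum, so (3) follows by applying (2) to each summand.
\end{proof}

For a subgroup $A<\pi$, let $I_A$ be the image of $H_3(A)$ in $H_3(\pi)$. It depends only on the conjugacy class of $A$, and vanishes if $A$ is free. When $M$ is irreducible, the cover corresponding to $A$ shows that
\begin{equation}\label{index}
I_A=\begin{cases}d\,\Z\mu&\text{if }[\pi:A]=d<\infty,\\0&\text{if }[\pi:A]=\infty.\end{cases}
\end{equation}
We shall often use the classical fact that Nielsen moves are realised by homeomorphisms of a handlebody. In particular, every basis of its fundamental group is dual to a system of meridian discs.

\begin{proposition}\label{criterion}
Let $V$ be a filling, let $x_1,\dots,x_g$ be a basis of $\pi_1(V)$, and let $A<\pi$ be generated by the images of $x_2,\dots,x_g$. Then $V$ has a meridian $c$ such that every filling with $c$ as a meridian has degree in $\theta(V)+I_A$. If this coset misses $\{0,\mu\}$, then $Z\ne\T\Delta$. If it misses $\Z\mu$, then $Z\ne G\Delta$.
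\end{proposition}

\begin{proof}
Choose discs dual to the basis, and let $c$ bound the one dual to $x_1$. Then $c$ is non-separating, and the image of $\pi_1(S-c)$ in $\pi$ is conjugate to $A$. Suppose that $c$ is also a meridian of $V'$. The two discs bounded by $c$ form a sphere in $V\cup V'$. As $\pi_2(B)=0$, surgery on this sphere does not change the class in $H_3(\pi)$. The surgered manifold has a Heegaard surface obtained by compressing $S$ along $c$, so its fundamental group maps into a conjugate of $A$. Hence $\theta(V,V')\in I_A$.

If $c\in\T\Delta$, then $c$ is a meridian of a filling in $\T H_1\cup\T H_2$, whose degree is $0$ or $\mu$ by Lemma \ref{degrees}. If $c\in G\Delta$, it is likewise a meridian of a filling with degree in $\Z\mu$.
\end{proof}

\section{The orbit under the twist groups}

This section is devoted to the following theorem.

\begin{theorem}\label{twist}
Suppose that $Z=\T\Delta$ for some Heegaard splitting of $M$. Then $M$ is $S^3/Q_8$, or $\RP^3\#\RP^3$, or a possibly empty connected sum of copies of $S^2\times S^1$ and at most one $\RP^3$.
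\end{theorem}

In view of Proposition \ref{criterion}, we need to make $A$ small by Nielsen moves. We say that a group has \emph{property} (P) if every generating tuple of length $g\ge2$ is Nielsen equivalent to a tuple $(x_1,\dots,x_g)$ in which $\langle x_2,\dots,x_g\rangle$ has index at least $3$, possibly infinite. A group has (P) whenever one of its quotients does.

\begin{lemma}\label{small}
For $n\ge3$, the cyclic group $\Z/n$ and the dihedral group $D_n$ of order $2n$ have property {\rm(P)}. So does the alternating group $A_5$.
\end{lemma}

\begin{proof}
In $\Z/n$, the Euclidean algorithm makes $x_2,\dots,x_g$ trivial.

In $D_n$, we may assume that $x_2$ is a reflection. Multiplying by $x_2$ where necessary, we turn all other entries into rotations. The Euclidean algorithm then makes $x_3,\dots,x_g$ trivial, and $\langle x_2\rangle$ has index $n$.

Proper subgroups of $A_5$ have index at least $5$, so there we may assume that $x_2,\dots,x_g$ generate and that $x_2\ne1$. Nielsen moves can now replace $x_1$ by any element. Every non-trivial element of $A_5$ belongs to a generating pair, so we can arrange that $x_1,x_2$ generate, and then make $x_3,\dots,x_g$ trivial.
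\end{proof}

An action on a simplicial tree, without inversions, is called \emph{acylindrical} if all sufficiently long segments have trivial pointwise stabiliser.

\begin{lemma}\label{pingpong}
Let $\Lambda$ be one of the following.
\begin{enumerate}
\item The fundamental group of a closed hyperbolic $3$-manifold.
\item A cocompact discrete group of isometries of $\HH^2$ containing no reflection.
\item A group which is not virtually cyclic and which acts acylindrically on a tree with no global fixed point.
\end{enumerate}
Then every generating tuple of $\Lambda$ is Nielsen equivalent to a tuple $(x_1,\dots,x_g)$ in which $\langle x_2,\dots,x_g\rangle$ is free.
\end{lemma}

\begin{proof}
We first make $x_1$ loxodromic. In case (1), any non-trivial entry will do. In case (3), some $x_i$ or $x_ix_j$ is loxodromic by Serre's lemma.

In case (2), every non-trivial element is loxodromic or a rotation. Suppose that no Nielsen equivalent tuple has a loxodromic entry. Two entries $x,y$ are then rotations with distinct centres $p,q$. Write $x=\sigma_1\sigma_0$ and $y=\sigma_0\sigma_2$, where $\sigma_i$ is the reflection in a line $\ell_i$ and $\ell_0$ passes through $p$ and $q$. Both $xy$ and $x^{-1}y$ are rotations. Their centres are the points $u=\ell_1\cap\ell_2$ and $u'=\sigma_0(\ell_1)\cap\ell_2$.

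If $u$ and $u'$ lie on the same side of $\ell_0$, the triangles $pqu$ and $pqu'$ have supplementary angles at $p$. Otherwise they have supplementary angles at $q$. In either case one of them has a non-acute angle at $p$ or $q$, and hence a side longer than $pq$. So one of the pairs $(x,x^{\pm1}y)$, $(x^{\pm1}y,y)$ has centres farther apart than $p$ and $q$. Only finitely many distances between centres lie below any given bound, so repetition makes this distance arbitrarily large. Since only finitely many rotation angles occur in $\Lambda$, the lines $\ell_1$ and $\ell_2$ are eventually disjoint. This is a contradiction.

Now let $t=x_1$ be loxodromic, with fixed points $e_\pm$ at infinity. By discreteness or acylindricity, the stabiliser $E$ of $\{e_+,e_-\}$ is virtually cyclic, and every element outside $E$ moves this pair to a disjoint pair. Some entry $x_j$ lies outside $E$. Replace each $x_i\in E$ with $i\ge2$ by $x_ix_j$, so that none of $x_2,\dots,x_g$ lies in $E$.

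The rest is the ping-pong argument known as Baumslag's lemma. Choose a neighbourhood $U$ of $\{e_+,e_-\}$ in the boundary at infinity with $x_i^{\pm1}U\cap U=\emptyset$ for all $i\ge2$. Choose $m$ such that $t^k$ maps the complement of $U$ into $U$ whenever $|k|\ge m$. Replace $x_i$ by $y_i=t^{im}x_it^{im}$ for $i\ge2$. A non-empty reduced word in the $y_i$ has the form
\[
t^{k_0}z_1t^{k_1}\cdots z_rt^{k_r},\qquad z_l\in\{x_2^{\pm1},\dots,x_g^{\pm1}\},\quad |k_l|\ge m .
\]
It maps the non-empty complement of $U$ into $U$, and so is non-trivial. Thus $y_2,\dots,y_g$ generate a free group.
\end{proof}

\begin{proposition}\label{propP}
If $M$ is irreducible and $\pi$ is not $1$, $\Z/2$ or $Q_8$, then $\pi$ has property {\rm(P)}.
\end{proposition}

\begin{proof}
By geometrisation and \cite[Lemma 2.4]{WZ}, either $M$ is hyperbolic, Seifert fibred or a Sol manifold, or $\pi$ acts acylindrically and without a global fixed point on its JSJ tree. Lemma \ref{pingpong} applies to $\pi$ in the hyperbolic and JSJ cases. It applies to the base orbifold group when $M$ is Seifert fibred over a hyperbolic orbifold. In all these groups, free subgroups have infinite index.

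In the remaining cases we find one of the quotients in Lemma \ref{small}, using the classifications in \cite{Scott}. A Sol manifold is a torus bundle or a union of two twisted $I$-bundles, so its group maps onto $\Z$ or $D_\infty$. If $M$ is Seifert fibred over a Euclidean orbifold, the base is one of
\[
T^2,\ \text{the Klein bottle},\ \RP^2(2,2),\ S^2(2,3,6),\ S^2(2,4,4),\ S^2(3,3,3),\ S^2(2,2,2,2).
\]
The group of the last orbifold maps onto $D_\infty$, and each of the others has a cyclic quotient of order at least $3$.

Finally, let $\pi$ be finite. It has a cyclic quotient of order at least $3$ unless it is $1$, $\Z/2$, binary dihedral of order $8n$, binary octahedral or binary icosahedral. The last three map onto $D_{2n}$, $D_3$ and $A_5$ respectively. The binary dihedral group with $n=1$ is $Q_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Suppose that $M$ is irreducible and is not $S^3$, $\RP^3$ or $S^3/Q_8$. Take the filling $V=r_2H_1$, of degree $2\mu$. By Proposition \ref{propP}, it has a basis for which the subgroup $A$ of Proposition \ref{criterion} has index $d\ge3$. The order of $\mu$ is infinite or divisible by $d$. So \eqref{index} shows that $2\mu+I_A$ contains neither $0$ nor $\mu$, and $Z\ne\T\Delta$.

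Suppose next that $M$ is not prime and is not $\RP^3\#\RP^3$. Then $\pi$ is a non-trivial free product which is not virtually cyclic, and Lemma \ref{pingpong} applies to its Bass--Serre tree. Every filling therefore has a basis with $I_A=0$. If $Z=\T\Delta$, then Proposition \ref{criterion} and Lemma \ref{degrees}(3) give $H_3(\pi)=\{0,\mu\}$. Hence all prime summands are $S^2\times S^1$, apart from at most one $\RP^3$.
\end{proof}

For hyperbolic $M$ the proof gives more. Every filling has a meridian which determines its degree, so $Z$ consists of infinitely many $\T$-orbits.

\section{Curves which cut off essential surfaces}

Reflections remove the degree obstruction when $M$ is irreducible. We now give a second obstruction, which applies even to $\Gamma$.

\begin{theorem}\label{surface}
We have $Z\ne\Gamma\Delta$ in each of the following cases.
\begin{enumerate}
\item The splitting is irreducible and weakly reducible, that is, has Hempel distance one, or it is a stabilisation of such a splitting.
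\item The group $\pi$ contains the fundamental group of a closed orientable surface of genus $h\ge1$, and the splitting is stabilised at least $2h$ times.
\end{enumerate}
We have $Z\ne G\Delta$ in the following case.
\begin{enumerate}
\item[(3)] The manifold $M$ is not $\RP^3\#\RP^3$, it has at least two prime summands other than $S^2\times S^1$, and the fundamental groups of these summands are not finite groups of pairwise coprime orders.
\end{enumerate}
\end{theorem}

By a \emph{patch} we mean a compact connected subsurface with exactly one boundary component. If $P\subset S$ is a patch with $\partial P\in Z$, let $\hat P$ be the closed surface obtained by adding a disc. Then $f$ induces a homomorphism $\pi_1(\hat P)\to\pi$.

\begin{lemma}\label{cutoff}
If $\pi_1(\hat P)\to\pi$ is injective, then $\partial P\notin\Gamma\Delta$.
\end{lemma}

\begin{proof}
Otherwise $\partial P$ bounds a disc in a filling. This disc cuts off a handlebody with boundary $\hat P$, and the homomorphism factors through the fundamental group of that handlebody. Since $\partial P$ is essential, $\hat P$ has positive genus, and the kernel is non-trivial.
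\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
(1) Casson and Gordon \cite[proof of Theorem 3.1]{CG} show the following for an irreducible, weakly reducible splitting. There are disjoint non-empty systems of meridians of $H_1$ and $H_2$ such that compressing $S$ along both yields a surface with an incompressible component $F$ of positive genus. Choose a patch $P\subset F\cap S$ whose complement in $F$ is a disc. Then $\partial P$ is null-homotopic in $M$. It is essential in $S$, since $P$ has positive genus and misses a meridian lying outside it. By the loop theorem, $\pi_1(\hat P)=\pi_1(F)$ injects into $\pi$, so Lemma \ref{cutoff} applies. Stabilising outside $P$ does not affect this argument.

(2) The group $\pi_1(H_1)$ has a basis in which $2h$ elements map trivially to $\pi$. The other elements map to a generating set. By Nielsen moves, we can make the first $2h$ elements map to standard generators of the surface subgroup. Hence $H_1$ is a boundary connected sum of a handlebody and $P\times[0,1]$, where $P$ is a one-holed surface of genus $h$ and $\pi_1(P)\to\pi$ induces an embedding of $\pi_1(\hat P)$. We may place the summing disc in $P\times\{0\}$. Lemma \ref{cutoff} then applies to the patch $P\times\{1\}\subset S$.

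(3) The hypothesis implies that $H_3(\pi)\ne\Z\mu$. By Lemma \ref{degrees}(3), some filling has degree outside $\Z\mu$. By Lemma \ref{pingpong}, it has a basis with $I_A=0$. Now apply Proposition \ref{criterion}.
\end{proof}

The same obstruction occurs for strongly irreducible splittings.

\begin{example}\label{two}
Let $X$ be a handlebody of genus two, and let $\lambda\subset\partial X$ be a separating curve at distance at least $3$ from every meridian in the curve complex (see \cite{Hempel}). Every meridian then meets $\lambda$ at least three times. Gluing together the two halves of $\partial X$ outside an annular neighbourhood of $\lambda$ gives an orientable manifold $E_0$ with incompressible torus boundary.

Do the same with $X'=X\natural X$, summed along discs meeting $\lambda$ in an arc, and with the curve $\lambda'=\lambda\#\lambda$. The result $E$ is the union of two copies of $E_0$ along an annulus, whose core $m$ meets $\lambda'$ once on $\partial E$. Let $M$ be the Dehn filling of $E$ along $m+n\lambda'$, with $n\ge6$. It consists of two copies of $E_0$ and a cable space, so $\pi_1(E_0)$ injects into $\pi$.

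The surface $S=\partial X'$ is a Heegaard surface of $M$. Casson and Gordon proved that $1/n$-surgery, with $n\ge6$, on a curve in a Heegaard surface whose complement is incompressible on both sides gives a strongly irreducible splitting (see the appendix of \cite{MS}). Thus $S$ is strongly irreducible.

Let $W$ be the union of two consecutive copies of $X$ in the infinite cyclic cover of $E_0$. Its boundary is incompressible, because an outermost arc in a compressing disc would give a meridian of $X$ meeting $\lambda$ at most twice. The surfaces along which the copies of $X$ are glued are incompressible too. Hence $\pi_1(\partial W)$ injects into $\pi$.

Two consecutive copies of $X'$ in the cyclic cover of $E$ form $W\natural W$. Its boundary maps to $M$ as the two halves of $S$ together with an annulus in the filling solid torus. As $\lambda'$ is a longitude of that solid torus, this map is homotopic to a homeomorphism onto $S$. The boundary of the summing disc therefore gives a curve of $Z$ which cuts off a punctured copy of $\partial W$. By Lemma \ref{cutoff}, $Z\ne\Gamma\Delta$.
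\end{example}

\section{Manifolds with finite fundamental group}

We turn to the positive answer.

\begin{theorem}\label{finite}
Suppose that $\pi$ is finite. There is a number $g_0$ such that $Z=G\Delta$ for every Heegaard splitting of $M$ of genus at least $g_0$. If $M$ is $S^3$, $\RP^3$ or $S^3/Q_8$, then $Z=\T\Delta$ for these splittings.
\end{theorem}

Li \cite{Li} proved that a closed orientable irreducible non-Haken manifold has only finitely many irreducible Heegaard splittings up to isotopy. All its other splittings are stabilisations of these, or of the genus zero splitting of $S^3$. It is therefore enough to fix a Heegaard surface $S_0$ of $M$, and to prove the theorem for its $n$-fold stabilisation $S_n$ when $n$ is large.

Let $t_c$ denote the Dehn twist about $c$, and put
\[
N=\langle\,t_c\mid c\in Z\,\rangle .
\]
This is a normal subgroup of $\Gamma$. We need two propositions, which will be proved in the next two sections.

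\begin{proposition}\label{alltwists}
If $\pi$ is finite and $n$ is large, then $N\subset\T$ on $S_n$.
\end{proposition}

\begin{proposition}\label{classify}
If $\pi$ is finite and $n$ is large, then any two fillings of $S_n$ with the same degree lie in the same $N$-orbit.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{finite} assuming Propositions \ref{alltwists} and \ref{classify}]
Let $c\in Z$. We first find a filling having $c$ as a meridian. Hass \cite{Hass} proved that a two-sided map from a closed surface to a Seifert fibred space which is not $\pi_1$-injective kills an essential simple loop. Our manifold is spherical, hence Seifert fibred, and no map to it from an orientable surface of positive genus is $\pi_1$-injective. So we can compress $S_n$ along $c$, and go on compressing along null-homotopic curves until only spheres remain. These compressions define the required filling $V$.

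Since $H_3(\pi)=\Z\mu$, Lemma \ref{degrees}(2) gives a filling in $GH_1\cup GH_2$ with the same degree as $V$. By the two propositions, $V$ itself lies in $GH_1\cup GH_2$. Hence $c\in G\Delta$. In the same way, $c\in\T\Delta$ whenever $V$ can be chosen with degree $0$ or $\mu$. For $S^3$ and $\RP^3$ there are no other degrees.

Let $\pi=Q_8$. Cut $V$ along a disc bounded by $c$, and write each resulting handlebody as a boundary connected sum of solid tori. Their cores, together with at most one more element, generate $Q_8$. So one of the cores represents an element $x$ of order $4$. Let $b\subset S_n-c$ be a longitude of that solid torus. The mapping class $\gamma=t_b^4$ lies in $\Gamma$ and fixes $c$.

The manifold $V\cup(-\gamma V)$ is a connected sum of copies of $S^2\times S^1$ and a lens space whose fundamental group maps isomorphically onto $\langle x\rangle$. Thus $\nu=\theta(V,\gamma V)$ generates $I_{\langle x\rangle}=2\Z\mu$. By \eqref{equiv}, $\theta(\gamma^jV)=\theta(V)+j\nu$, and this is $0$ or $\mu$ for some $j$. The filling $\gamma^jV$ still has $c$ as a meridian.
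\end{proof}

\begin{corollary}\label{stable}
Let $M$ be irreducible, and fix a Heegaard splitting of $M$. The following are equivalent.
\begin{enumerate}
\item All its sufficiently high stabilisations satisfy $Z=G\Delta$.
\item All its sufficiently high stabilisations satisfy $Z=\Gamma\Delta$.
\item The group $\pi$ is finite.
\end{enumerate}
If $M$ is non-Haken and $\pi$ is infinite, only finitely many splittings of $M$ satisfy either equality.
\end{corollary}

\begin{proof}
If $\pi$ is infinite, it contains a closed orientable surface group of positive genus. This follows from Kahn--Markovic \cite{KM} when $M$ is hyperbolic, and otherwise $\pi$ contains $\Z^2$. The equivalence now follows from Theorems \ref{surface}(2) and \ref{finite}. The last assertion follows from Theorem \ref{surface}(2) and Li's finiteness theorem.
\end{proof}

\section{Structure of the group $\T$}

Here we prove Proposition \ref{alltwists}. Throughout, $\pi$ is finite. For a compact subsurface $Y$, let $\Mod(Y)$ be its mapping class group relative to the boundary. We call a patch \emph{trivial} if $f$ kills its fundamental group. For a trivial patch $X$, the image of $\Mod(X)$ lies in $N$.

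\begin{lemma}\label{pigeon}
Every patch of genus $k|\pi|^2$ contains a trivial patch of genus $k$.
\end{lemma}

\begin{proof}
Disjoint trivial patches can be joined by bands, so we may assume that $k=1$. A patch of genus $|\pi|$ contains based loops $a_1,\dots,a_{|\pi|}$, one in each handle, such that every product $a_{i+1}\cdots a_j$ is homotopic to a non-separating simple curve. Two of the $|\pi|+1$ products $a_1\cdots a_i$, including the empty one, have the same image in $\pi$. So this patch contains a non-separating curve of $Z$.

A patch of genus $|\pi|^2$ therefore contains $|\pi|$ disjoint one-holed tori, each with a non-separating curve $c_i\in Z$. Choose in the $i$-th torus a curve $b_i$ meeting $c_i$ once. The same argument, applied to the $b_i$ with connecting arcs which avoid the $c_i$, gives a curve of $Z$ meeting some $c_j$ exactly once. A regular neighbourhood of these two curves is a trivial patch.
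\end{proof}

\begin{lemma}\label{connected}
Fix $k\ge1$. If $n$ is large, any two trivial patches of genus $k$ in $S_n$ are joined, up to isotopy, by a sequence of such patches in which consecutive terms are disjoint.
\end{lemma}

\begin{proof}
Put $m=k|\pi|^2$, and suppose that $S_n$ has genus at least $2m+1$. Consider the graph whose vertices are the isotopy classes of all patches of genus $m$, with edges given by disjointness. The orientation-preserving mapping class group is transitive on its vertices. Let $P$ and $P^*$ consist of the first $m$ and the last $m$ handles in the usual picture of the Humphries generators. Each generator $s$ is a twist about a curve which misses $P$ or $P^*$. So either $s^{\pm1}P=P$, or both $P$ and $s^{\pm1}P$ are adjacent to $P^*$. The graph is therefore connected.

Given trivial patches $X$ and $X'$ of genus $k$, choose a path in this graph from a patch disjoint from $X$ to a patch disjoint from $X'$. Apply Lemma \ref{pigeon} to each of its vertices.
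\end{proof}

Let $X$ be a patch of genus $3$ and $c\in Z$ a curve outside it. Given an arc $\beta$ joining $\partial X$ to $c$ outside $X$, let $Y(X,\beta,c)$ be a regular neighbourhood of $X\cup\beta\cup c$. It has genus $3$ and two boundary components, one of which we identify with $c$. We call $X$ \emph{good} if it is trivial and the image of $\Mod(Y(X,\beta,c))$ lies in $\T$ for all such $c$ and $\beta$. The group $\T$ takes good patches to good patches.

\begin{lemma}\label{good}
The patch $X\subset S_n$ formed by three of the stabilising handles is good.
\end{lemma}

\begin{proof}
The patch $X$ is a punctured standard Heegaard surface of $S^3$. Its Humphries curves can be chosen among the meridians of $H_1$ and $H_2$, so the image of $\Mod(X)$ lies in $\T$.

Let $R$ be the closure of $S_n-X$, with a base point on $\partial X$. Choose a non-separating meridian $a\subset X$ of $H_1$, and an arc $\delta\subset X$ from $a$ to the base point. Regard $a$ as the belt of a handle. For $w\in\pi_1(R)$, let $s(w)$ be the mapping class which slides the foot of this handle at $\delta$ around the loop $\delta w\delta^{-1}$. It commutes with $t_a$, and modulo powers of $t_a\in\T$ it is well defined and multiplicative in $w$.

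Let $K_j$ be the kernel of $\pi_1(R)\to\pi_1(H_j)$. If $w\in K_1$, then $s(w)$ extends to a handle slide of $H_1$ inducing the identity on $\pi_1(H_1)$. Hence $s(w)\in\T_1$. Choose $\phi\in\Mod(X)$ taking $a$ to a meridian of $H_2$. If $w\in K_2$, then $\phi s(w)\phi^{-1}\in\T_2$ for the same reason, and so $s(w)\in\T$. By van Kampen's theorem, the kernel of $\pi_1(R)\to\pi$ is $K_1K_2$. Thus $s(w)\in\T$ for every $w$ which is null-homotopic in $M$.

Now let $Y=Y(X,\beta,c)$, with $\beta$ starting at the base point, and let $L$ be the preimage of $\T$ in $\Mod(Y)$. For $w=\beta c\beta^{-1}$, the slide $s(w)$ is $(t_{a'}t_c^{-1})^{\pm1}$ modulo $t_a$, where $a'$ is the band sum of $a$ and $c$ along $\delta\beta$. So $L$ contains $\Mod(X)$ and $t_{a'}t_c^{-1}$.

Capping $c$ with a marked disc, and using the Birman exact sequence, we obtain
\[
\Mod(Y)/\langle t_c\rangle\cong\pi_1(X)\rtimes\Mod(X).
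\]
The element $t_{a'}t_a^{-1}$ maps to the push along a non-separating simple loop, and the $\Mod(X)$-conjugates of this push generate $\pi_1(X)$. Hence $L$ and the central element $t_c$ generate $\Mod(Y)$. It follows that $L$ contains the commutator subgroup of $\Mod(Y)$. Since $Y$ has genus $3$, this group is perfect, and $L=\Mod(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alltwists}]
Let $X$ be good, and let $X'$ be a trivial patch of genus $3$ disjoint from $X$. Join them by a band to form a patch $W$ of genus $6$. We can choose Humphries curves for $W$ so that all but one lie in $X$ or $X'$, and the remaining one is a band sum of a curve in $X$ and a non-separating curve in $X'$. Every non-separating curve of $X'$ belongs to $Z$. So each Humphries curve lies, up to isotopy, in some $Y(X,\beta,c)$, and the image of $\Mod(W)$ lies in $\T$. Some element of $\Mod(W)$ takes $X$ to $X'$, and therefore $X'$ is good.

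By Lemmas \ref{connected} and \ref{good}, every trivial patch of genus $3$ is good when $n$ is large. For large $n$, every $c\in Z$ is disjoint from a patch of genus $3|\pi|^2$. By Lemma \ref{pigeon} it is disjoint from a good patch, and so $t_c\in\T$.
\end{proof}

\section{Classification of fillings}

It remains to prove Proposition \ref{classify}. We call two fillings \emph{equivalent} if they lie in the same $N$-orbit. The first two lemmas hold for arbitrary $\pi$. The first uses the familiar transversality argument for maps to a graph (compare \cite{LR}).

\begin{lemma}\label{free}
Suppose that $f$ factors through a homomorphism $\varphi$ from $\pi_1(S)$ to a free group. Then any two handlebodies $V,V'$ bounded by $S$ whose meridians lie in $\ker\varphi$ are equivalent.
\end{lemma}

\begin{proof}
Represent $\varphi$ by a map from $S$ to a wedge of circles, transverse to the midpoints of the edges. We call the preimage of these midpoints a \emph{track}. The homomorphism $\varphi$ is trivial on every complementary piece of a track. Say that a handlebody is \emph{adapted} to a track if every component of the track bounds a disc in it.

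Two handlebodies adapted to the same track are equivalent. Indeed, cutting them along these discs gives two handlebodies for each capped complementary piece. These two differ by a product of Dehn twists about curves in that piece, and all such curves are null-homotopic in $M$.

By factoring the map through a spine of $V$, we find a track to which $V$ is adapted. We do the same for $V'$. A generic homotopy between the two maps joins these tracks by a sequence of isotopies, births, deaths and saddles. The tracks before and after any such move can be isotoped to be disjoint, so some handlebody is adapted to both. The lemma follows.
\end{proof}

For $n'\ge n$, we regard $S_{n'}$ as obtained from $S_n$ by replacing a disc with a trivial patch. A \emph{stabilisation} of a filling $V$ of $S_n$ is the boundary connected sum of $V$ with any handlebody bounded by the capped patch. All stabilisations of $V$ to $S_{n'}$ are equivalent, and have the same degree as $V$. Equivalent fillings have equivalent stabilisations, since twisting curves can be chosen to avoid the disc.

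\begin{lemma}\label{bordism}
Two fillings $V,V'$ of $S=S_n$ with the same degree have equivalent stabilisations to $S_{n'}$ for all sufficiently large $n'$.
\end{lemma}

\begin{proof}
The oriented bordism group $\Omega_3(B)$ is $H_3(\pi)$. So there is a cobordism from $V$ to $V'$, relative to the boundary, over which the maps to $B$ extend. We may assume that it has no $0$- or $4$-handles. Since $\pi_1(V)\to\pi$ is onto, we can slide the feet of each $1$-handle until it forms a summand $S^1\times D^3$ on which the map to $B$ is null-homotopic. Replace this summand by $S^2\times D^2$. Working from $V'$, we remove the $3$-handles in the same way.

Thus $V'$ is obtained by integral surgery on a link $L\subset V$ whose components map trivially to $\pi$. Moreover, the maps from $V$ and $V'$ to $B$ agree on the exterior of $L$.

Isotope $L$ into a collar of $S$, and project it generically to the boundary of a slightly smaller copy of $V$. Add to that copy a small unknotted $1$-handle at each crossing. This gives a handlebody $U\subset V$ whose boundary $S'$ contains $L$. After inserting kinks in the projection, we may assume that each surgery framing differs by $1$ from the framing given by $S'$. Isotoping the crossings into one disc identifies $S'$ with some $S_{n'}$, and $U$ with a stabilisation of $V$.

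Push $L$ into $U$. Surgery on $L$ changes $U$ into a handlebody $U'$, which differs from $U$ by Dehn twists about the components of $L$. These are null-homotopic in $M$, so $U'$ is equivalent to $U$.

We have $V'=U'\cup_{S'}C$, where $C$ is the closure of $V-U$. Let $\varphi:\pi_1(S')\to\pi_1(V')$ be induced by inclusion. The homomorphism $\pi_1(S')\to\pi$ factors through $\varphi$, because the maps to $B$ agree on $C$. The kernel of $\varphi$ contains the meridians of $U'$. It also contains the meridians of $V'$, transported to $S'$ away from the added handles, and the longitudes of the added handles, which bound discs in $C$. The last two families define a stabilisation of $V'$. By Lemma \ref{free}, that stabilisation is equivalent to $U'$, and hence to $U$. Further stabilisation preserves this equivalence.
\end{proof}

The number of stabilisations in Lemma \ref{bordism} depends on the two fillings. We use the finiteness of $\pi$ to remove this dependence.

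\begin{proof}[Proof of Proposition \ref{classify}]
Choose $n_0$ so that, for all $n\ge n_0$, the genus of $S_n$ exceeds $|\pi|$, and both Proposition \ref{alltwists} and the case $k=1$ of Lemma \ref{connected} hold. By Lemma \ref{degrees}(1), equivalent fillings of these surfaces have the same degree.

We claim first that every filling $V$ of $S_n$, with $n>n_0$, is equivalent to a stabilisation of a filling of $S_{n_0}$. Two elements of a basis of $\pi_1(V)$ have the same image in $\pi$. After a Nielsen move, we obtain a solid torus summand of $V$ which maps trivially to $\pi$. It determines a trivial patch of genus one bounded by a meridian of $V$.

Two disjoint trivial patches of genus one lie in a trivial patch of genus two, so an element of $N$ takes one to the other. By Lemma \ref{connected}, an element of $N$ therefore takes our patch to the last stabilising handle. It takes $V$ to a stabilisation of a filling of $S_{n-1}$. The claim follows by induction.

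Now consider $S_{n_0}$. Since $\pi$ is finite, the orientation-preserving subgroup of $\Gamma$ has finite index in $\mcg(S_{n_0})$. By \eqref{equiv}, the map $\gamma\mapsto\theta(\gamma H_1)$ is a homomorphism from this subgroup to the finite group $H_3(\pi)$. Its kernel $\Gamma_0$ preserves degrees and has finite index in $\mcg(S_{n_0})$. Hence $\Gamma_0$ has a finite generating set $\gamma_1,\dots,\gamma_s$. As the mapping class group is transitive on handlebodies bounded by $S_{n_0}$, the fillings fall into finitely many $\Gamma_0$-orbits. Let $V_1,\dots,V_r$ represent them.

Write $V\sim_nV'$ if two fillings of $S_{n_0}$ have equivalent stabilisations to $S_n$. This equivalence relation is $\Gamma_0$-invariant. Indeed, an element of $\Gamma_0$ has a representative fixing the stabilising disc, and its extension to $S_n$ normalises $N$. By Lemma \ref{bordism}, for all large $n$ we have the finitely many relations
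\[
V_i\sim_n\gamma_lV_i\quad\text{for all }i,l,\qquad V_i\sim_nV_j\quad\text{whenever }\theta(V_i)=\theta(V_j).
\]
Invariance gives $V_i\sim_n\gamma V_i$ for every $\gamma\in\Gamma_0$. So any two fillings of $S_{n_0}$ with the same degree are related by $\sim_n$. Together with the claim, this proves Proposition \ref{classify}, and with it Theorem \ref{finite}.
\end{proof}

\end{document}
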